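\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}\newcommand{\bZ}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\title{The optimal Noether inequality for threefolds with a canonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that
$$\vol(X)\geq \tfrac{95}{48}p_g(X)-\tfrac{71}{12}$$
for every projective $3$-fold $X$ of general type with $p_g(X)\geq 11$ whose canonical image is not a surface. Equality occurs for every such $p_g$ divisible by $4$, and the inequality fails for $p_g=10$. In particular, the optimal slope for $3$-folds with a canonical pencil is $95/48$, which is less than $2$.
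\end{abstract}
\maketitle

\section{\bf Introduction}

A Noether inequality bounds the canonical volume $\vol(X)$ of a variety of general type from below by its geometric genus $p_g(X)$. For $3$-folds, the best bound depends on the dimension $d_X$ of the canonical image. A {\it $(1,2)$-surface} is a surface of general type with volume $1$ and geometric genus $2$. The following is known.
\begin{enumerate}
\item In 1992, Kobayashi \cite{Ko} proved that $\vol(X)\geq 2p_g(X)-6$ if $d_X=3$, and found $3$-folds with $\vol(X)=\frac43p_g(X)-\frac{10}3$.
\item J.~A.~Chen, M.~Chen and Jiang \cite{CCJ} proved that $\vol(X)\geq\frac43p_g(X)-\frac{10}3$ if $p_g\leq4$ or $p_g\geq21$, and in their addendum if $p_g\geq11$. They also proved that $\vol(X)>2p_g(X)-6$ if $d_X=1$ and $p_g\geq 3$, unless the canonical pencil consists of $(1,2)$-surfaces.
\item M.~Chen, Hu and Jiang \cite{CHJ} settled the remaining genera. For canonical pencils of $(1,2)$-surfaces with $p_g\geq11$ they obtained $\vol(X)\geq\frac12\lfloor\frac{27p_g-38}{10}\rfloor$, a bound of slope $27/20$.
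\item The $3$-folds of least volume were classified in \cite{HZ,CP,CHPZ}. For $p_g\geq5$ they all have $d_X=2$.
\end{enumerate}

We determine the optimal inequality in the remaining case $d_X=1$.

\begin{thm}\label{main}
Let $X$ be a projective $3$-fold of general type with $p_g(X)\geq11$ and $d_X\neq2$. Then
\begin{equation}\label{N}
\vol(X)\geq\frac{95}{48}p_g(X)-\frac{71}{12}.
\end{equation}
For every $p_g\geq12$ divisible by $4$, equality holds for some $X$ with $d_X=1$.
\end{thm}

This follows from an inequality for arbitrary fibrations in $(1,2)$-surfaces.

\begin{thm}\label{main2}
Let $\pi:X\to B$ be a fibration in $(1,2)$-surfaces from a smooth projective $3$-fold to a curve. Let $L$ be a line subbundle of $\pi_*\omega_{X/B}$ of degree $a_0$, with quotient of degree $a_1$. If $a_0>11a_1$, then
$$\vol(X)\geq\frac{95a_0-91a_1}{48}+6(g(B)-1).$$
Equality occurs for $B=\bP^1$ and $(a_0,a_1)=(4u+5b,b)$, for all integers $u,b\geq1$ with $2u>3b$.
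\end{thm}

\begin{remark}
Neither numerical hypothesis can be relaxed. The $3$-fold $X(4;1)$ of \cite{CP}, first found in \cite[Table 10, No.~10]{CJL}, has $(a_0,a_1)=(11,1)$, $d_X=1$, $p_g=10$ and volume $301/30$.

Theorem \ref{main2} also applies when $d_X=2$. For $B=\bP^1$ and $a_1\geq1$ it reads
$$\vol(X)\geq\tfrac43p_g(X)-\tfrac{10}3+\tfrac{31}{48}(a_0-5a_1).$$
\end{remark}

The difficulty is that no classification of the singular fibers is available. We work with the generic fiber, a double plane $z^2=f(x,y)$ with $f$ of degree five in $y$. The degrees $a_0,a_1$ and a lower bound for the volume are sums of local terms over the points $v\in B$. Each term is controlled by the mutual distances of the five roots of $f$, regarded as piecewise linear functions on the tree of $v$-adic discs in the $x$-line.

The subbundle $L$ marks the point $x=\infty$. The behavior of the roots there gives another local invariant $I_v$, whose sum is non-negative by the product formula. We bound the local volume from below in terms of $I_v$ (Theorem \ref{local}). The hard case is a fiber with two non-log-canonical points. The worst such fiber has two points of type $Z_{11}$, and it accounts for the number $95/48$.

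Several ideas are borrowed. We use the weight function of Musta\c t\u a--Nicaise \cite{MN}, clusters of roots as in \cite{DDMM}, filtered Okounkov bodies as in \cite{BC}, and Wahl's volume of a surface singularity \cite{Wa}. The ratio $11$ appears for Gorenstein simple fibrations in \cite[Proposition 1.6]{CP}. Degenerations of $(1,2)$-surfaces with exceptional unimodal points were studied in \cite{GPSZ}. Our examples are non-canonical members of the toric linear systems of \cite{CP}, and were suggested by Todorov's double covers of K3 surfaces \cite{To}.

We leave two questions open.

\begin{question}
What is the least volume of a $3$-fold with $d_X=1$ when $p_g\geq11$ is not divisible by $4$?
\end{question}

\begin{question}
Which $3$-folds attain equality in \eqref{N}?
\end{question}

\section{\bf Preliminaries}

\subsection{Notation and conventions}
We work over $\bC$ and write $a_+=\max(a,0)$. Besides Nadel vanishing \cite{La} and inversion of adjunction \cite{Kk}, we use the following results.
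\begin{itemize}
\item The bundles $\pi_*\omega_{X/B}^m$ are nef \cite{Fu,Km}. In particular $a_1\geq0$.
\item A $\bQ$-boundary on a smooth variety has a unique log canonical (lc) modification. Its exceptional locus is a divisor, all of whose components have discrepancy $<-1$ \cite{OX}.
\item A family of plane curve germs with constant Milnor number has constant topological type, hence constant multiplicity \cite{LR}.
\end{itemize}

Give $x,y$ the weights $1,2$, and let $R_m$ be the space of polynomials of weight $\leq m$. A {\it monic form} is an element $y^5+\cdots$ of $R_{10}$ with no triple factor.

Let $\pi$ and $L$ be as in Theorem \ref{main2}. By \cite{Ho}, the canonical model of the generic fiber is $z^2=cf_0(x,y_0)$ in $\bP(1,1,2,5)$, where $c\in\bC(B)^*$ and $f_0$ is a reduced monic form without $y_0^4$-term. We choose $x$ so that $\Omega=dx\wedge dy_0/z$ spans $L$ generically. Put $y=c^{1/3}y_0$ and $f=c^{5/3}f_0$. Then $f$ is monic and $\Omega=dx\wedge dy/\sqrt f$. The $m$-canonical forms of the generic fiber are $(g+zg')\Omega^m$ with $g\in R_m$ and $g'\in R_{m-5}$.

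\subsection{Five roots}\label{roots}
Let $y_1,\dots,y_5$ lie in a valued field, no three of them equal. For $k=3,4,5$, let $r_k$ be the largest $r$ such that some disc $v(y-a)\geq r$ contains $k$ of them. For $k=3$ this disc is unique, and the $y_i$ in it form the {\it core}. Put
$$\sigma=r_3+r_4+r_5,\qquad\tau=r_4+r_5,\qquad n=\tfrac23\sigma-\tau=\tfrac13(2r_3-r_4-r_5)\geq0.$$
Write $y_{ik}=y_i-y_k$. The ultrametric inequality gives
\begin{equation}\label{mins}
r_5=\min v(y_{12}),\quad\tau=\min v(y_{12}y_{34}),\quad\sigma+\tau=\min v(y_{12}y_{23}y_{34}y_{45}y_{51}),
\end{equation}
where the minima are over all labelings. If $n>0$, then also
\begin{equation}\label{sig}
\sigma=\min v(y_{12}y_{34}y_{35})\quad\text{over the labelings with the core first.}
\end{equation}

The {\it type} $(s_5,s_4,s_3)$ of a monic form at a point of the $x$-line is the triple $(r_5,r_4,r_3)$ of its Puiseux roots there. At $\infty$ we use the coordinates $1/x$ and $y/x^2$. Since monodromy permutes the roots, one of the following holds:
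\begin{equation}\label{mono}
\begin{array}{ll}
r_4<r_3:&s_4+s_5\in\bZ,\ s_3\text{ has denominator}\leq3;\\
r_5<r_4=r_3:&s_5\in\bZ,\ s_4=s_3\text{ has denominator}\leq4;\\
r_5=r_4=r_3:&s_5=s_4=s_3\text{ has denominator}\leq5.
\end{array}
\end{equation}
Moreover $s_5\in\bZ$ whenever $r_5<r_4$. To a type we attach the numbers
\begin{gather*}
W=s_3+s_4+s_5,\quad U=s_4+s_5,\quad\beta=\tfrac W2-1,\quad D=6W+2s_5,\\
h=\frac{2+U}{1-W/2}\ \text{ if }W<2,\qquad\nu=\frac{2\beta^2}{s_3}\ \text{ if }W>2,\ s_3>0.
\end{gather*}
The following lists are read off from \eqref{mono}.

\smallskip\noindent(a) If $W<2$, then either $2\leq h\leq4$ or the type is one of these:
$$\begin{array}{c|cccccc}
\text{type}&(0,\frac12,\frac12)&(\frac13,\frac13,\frac13)&(0,0,\frac43)&(\frac25,\frac25,\frac25)&(0,\frac23,\frac23)&(0,0,\frac32)\\\hline
h&5&16/3&6&7&8&8\\
D&6&20/3&8&8&8&9
\end{array}$$
$$\begin{array}{c|ccccc}
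\text{name}&\mathsf E_6&\mathsf E_8'&\mathsf D&\mathsf E_7&\mathsf E_8\\
\text{type}&(0,\frac34,\frac34)&(0,0,\frac53)&(\frac12,\frac12,\frac12)&(\frac12,\frac12,\frac23)&(\frac35,\frac35,\frac35)\\\hline
h&11&12&12&18&32\\
D&9&10&10&11&12
\end{array}$$

\noindent(b) If $W>2$, then $D\geq14$ and $\beta\geq\frac18$. For $2<W<3$ the possibilities are
$$\begin{array}{c|ccc|ccc|cccc}
W&\frac73&\frac52&\frac83&\frac73&\frac52&\frac83&\frac52&\frac83&\frac94&\frac{12}5\\[2pt]
U&0&0&0&1&1&1&\frac54&\frac43&\frac32&\frac85\\[2pt]\hline
1/\nu&42&20&12&24&12&15/2&10&6&24&10
\end{array}$$

\noindent(c) If $W>2$ and $U\leq2$, then $\nu\leq\beta$. The types with $W<4$ and $U>2$ are $(1,s,s)$ with $s=\frac54,\frac43$, and $(s,s,s)$ with $s=\frac65,\frac54$. Checking these four gives, for $2<W<4$,
\begin{equation}\label{nuD}
\nu\leq\tfrac D{12}-1+\tfrac17,\qquad\text{and}\qquad\nu\leq\tfrac D{12}-1\ \text{ if }D<24.
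\end{equation}

The generic fiber has Du Val singularities, so $f$ has $W<2$ at every point. Its type at $\infty$ is the {\it generic type}. We denote the value of $h$ for this type by $h_\infty$.

\subsection{The tree of discs}
Fix $v\in B$ with local parameter $t$, and let $K$ be the field of Puiseux series in $t$. The discs $e=\{v(x-a)\geq\rho\}$, with $a\in K$ and $\rho=\rho(e)\in\bQ$, are the points of a tree. We write $e_\rho=\{v(x)\geq\rho\}$. At each point there is one upward direction, towards $\infty$, and one downward direction for each residue class.

The Gauss valuation of $e$, applied to the roots of $f$, defines $r_k(e)$, $\sigma(e)$, $\tau(e)$ and $n(e)$. Passing to symmetric functions in \eqref{mins} shows that these are piecewise linear, and locally constant off a finite subtree.

The {\it type of a direction} $d$ at $e$ is the triple of outward slopes $s_k$ of the $r_k$, increased by $2$ if $d$ is upward. This convention is invariant under $x\mapsto1/x$. Reversing a direction replaces $(s_5,U,W)$ by $(2-s_5,4-U,6-W)$. By monodromy around a thin annulus, \eqref{mono} holds for $d$, with the $r_k$ compared just beyond $e$. In particular,
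\begin{equation}\label{den}
W\in\tfrac12\bZ\cup\tfrac13\bZ\quad\text{if }n(e)>0.
\end{equation}
If $n(e)=0$, rescale $x$ and $y$ so that $e=e_0$ and $r_5(e)=0$. Then $f$ reduces to a monic form $f_e$ over $\bC$, and by \eqref{mins} the types of the directions at $e$ are the types of $f_e$. Close to a point of $\bP^1(K)$, the direction towards it has the type of $f$ at that point.

\subsection{Weights and local volumes}
By a {\it valuation} $E$ we mean a point $e$ together with a disc $v(y-a)\geq r$, $r\in\bQ$, over an algebraic closure of $(K(x),v_e)$. We say that $E$ lies over $e$. It induces a divisorial valuation $v_E$ of $\bC(X)$ with $v_E(t)=1$ and value group $\frac1{N_E}\bZ$. Every divisor over the fiber of $v$ arises in this way.

Following \cite{MN}, put $\wt(E)=(1+\ord_E(\Omega\wedge dt/t))/N_E$. This is unchanged by finite covers, so it can be computed in monomial coordinates:
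$$\wt(E)=\rho(e)+r-\tfrac12v_E(f).$$
Each $v_E(y-y_i)$ is at most $r$, and the $k$-th largest is at most $r_k$. Hence
\begin{equation}\label{vf}
v_E(f)\leq\min\{2r+\sigma,\ 3r+\tau,\ 5r,\ 2r+v_E(\ell)\},\qquad\ell=(y-y_1)y_{23}y_{45},
\end{equation}
for any labeling. So the minimum of $\wt$ over $e$ is
$$\varphi(e)=\rho(e)-\tfrac12\sigma(e),$$
attained at the valuation $E_e$ given by the disc of the core. In a downward direction $\varphi$ has slope $-\beta$.

Put $\widetilde w(E)=\ord_E(\Omega\wedge dt)/N_E=\wt(E)+1-1/N_E$. Then
\begin{equation}\label{ceil}
\widetilde w\geq\lceil\wt\rceil,\qquad\widetilde w+v_E(x)\geq\lceil\wt+v_E(x)\rceil.
\end{equation}
A form $g\Omega$ is a section of $\pi_*\omega_{X/B}$ near $v$ if and only if $\varphi(e)+v_e(g)>-1$ for all $e$. Let $M_0$ be the largest integer $i$ such that $t^{-i}\Omega$ is such a section. Let $M_1$ be the largest $i$ such that $t^{-i}(x-a)\Omega$ is one for some $a\in\bC(B)$. Then
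$$a_0=\sum_vM_0,\qquad a_1=\sum_vM_1.$$

Let $w\geq\wt$ be a function on a non-empty set of valuations. For $g\in R_m$ with coefficients in $K$, put $\|g\|=\inf_E(v_E(g)+mw(E))$. We call $\|g\|/m$ the {\it level} of $g$. Define
$$V(w)=\liminf_{m\to\infty}\frac{12}{m^3}\sup\Big(\sum_i\|g_i\|-v(\det(g_i))\Big),$$
where $(g_i)$ runs over the bases of $R_m$ and the determinant is taken relative to the monomials. Put $V_v=V(\widetilde w)$, using all valuations. It vanishes for almost all $v$.

\begin{lem}\label{global}
$\vol(X)\geq\sum_vV_v+6(g(B)-1)$.
\end{lem}
\begin{proof}
Take $w=\widetilde w$. A form $g\Omega^m$ defined over $\bC(B)$ is a section of $\pi_*\omega_{X/B}^m$ near $v$ exactly when $\|g\|\geq0$. The norm is Galois invariant. In a decomposition $\sum_{i<N} t^{i/N}g_i$ over $\bC((t))$, each term is a $\bC$-linear combination of conjugates of the sum. So the norm over $K$ is the scalar extension of the norm over $\bC((t))$.

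The forms $g\Omega^m$ therefore give a subbundle of degree at least $\frac{m^3}{12}\sum_vV_v-o(m^3)$; the factor $c^{1/3}$ drops out by the product formula. Multiplication by $z$ gives the same bound for the complementary summand. Now twist by $\omega_B^m$ and apply Riemann--Roch.
\end{proof}

We may change coordinates by $x=px'+a$ and $\Omega=q\Omega'$, rescaling $y$ accordingly. This does not change $n$ or the slopes. It lowers
\begin{equation}\label{scale}
\rho\text{ by }v(p),\quad\varphi\text{ and }M_0\text{ by }v(q),\quad M_1\text{ by }v(pq),\quad V\text{ by }\tfrac43v(pq^2).
\end{equation}

\subsection{Lower bounds for local volumes}

\begin{lem}\label{soft}
Let $u\in\bQ$, $T\geq0$ and $\beta\in(0,1]\cap\bQ$. Assume that
$$w(E)+\min(0,v_E(x))\geq u-\min(T,\beta v_E(x)_+)$$
wherever $w$ is defined. Put $n=-\frac43u-\tau(e_0)$ and $\lambda=(\frac23-\frac1{3\beta})_+$. Then, with $\theta=1$,
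\begin{align}
V(w)&\geq\tfrac83u+\tfrac{2-\beta}8n-\big(\beta+(1-\beta)\lambda+\tfrac{2+\beta}6\theta\big)T,\label{T1}\\
V(w)&\geq\tfrac83u+\tfrac14n-\big(\tfrac{2+\beta+\theta}3+\lambda\big)T.\label{T2}
\end{align}
If $2w-\wt\geq u$ wherever $v_E(x)>0$, both bounds hold with $\theta=0$.
\end{lem}
\begin{proof}
We first bound the levels of $f$ and $\ell$, which have weights $10$ and $6$. By the symmetry $x\mapsto1/x$ it suffices to consider $v_E(x)\geq0$. Then $\rho\geq v_E(x)$, and $\tau\leq\tau(e_0)+4\rho$ by \eqref{mins}. From \eqref{vf} we get $v_E(f)\leq\frac{10}3r+\frac56\tau$, and therefore
\begin{align*}
w+\tfrac1{10}v_E(f)&\geq w-\tfrac12\wt-\tfrac18\tau(e_0)\geq\tfrac23u+\tfrac18n-\tfrac\theta2T=:l_1,\\
w+\tfrac16v_E(\ell)&\geq\tfrac23w+\tfrac13\rho\geq\tfrac23u-\lambda T.
\end{align*}
The $k$-th elementary symmetric function of all the $\ell$ lies in $R_{6k}$ and has degree at most $k$ in $y$. By \eqref{mins}, for some $k$ its $y^k$-coefficient has Gauss valuation $k\tau(e_0)$. Divide it by $t^{k\tau(e_0)}$. The result $G$ has level at least
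$$l_2:=\tfrac89u+\tfrac16n-\lambda T.$$

Choose a general $a\in\bC$. Suppose that $g\in R_m$ has degree $k$ in $y$, and that its leading coefficient has Gauss valuation $0$ and a reduction vanishing to order $i$ at $a$. We then place $g$ at the point $(i/m,2k/m)$ of the standard triangle. Clearing denominators in the exponents, we have these elements:
$$\begin{array}{c|ccccc}
\text{element}&x&x^\beta(x-a)^{1-\beta}&x-a&G&f\\\hline
\text{position}&P_0=(0,0)&P_1=(1-\beta,0)&P_2=(1,0)&P_3=(0,\frac13)&P_4=(0,1)\\
\text{level}\geq&u&u&u-T&l_2&l_1
\end{array}$$
Triangulate using these vertices. Every position in weight $m$ is realized by a product of the elements at the vertices of one triangle, times a monomial in $x-a$ and $y$ of bounded weight. These products form a basis of $R_m$ with unit determinant. So $V(w)$ is at least the sum, over the triangles, of the relative area times the sum of the three levels.

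The triangles $P_0P_1P_3$, $P_1P_3P_4$, $P_1P_2P_4$ give \eqref{T1}. The triangles $P_0P_1P_3$, $P_1P_2P_3$, $P_2P_3P_4$ give \eqref{T2}.
\end{proof}

\begin{cor}\label{basic}
Suppose that $w\geq\mu_0$ and $w+v_E(x)\geq\mu_1$, with $\mu_i\in\bQ$. Put $\gamma=\mu_1-\mu_0$ and $\tilde n=\frac43(\gamma-\mu_0)-\tau(e_\gamma)$. Then
$$V(w)\geq\tfrac43(\mu_0+\mu_1)+\tfrac14\tilde n_+.$$
\end{cor}
\begin{proof}
By \eqref{scale} we may assume $\mu_0=\mu_1=0$. Then \eqref{T2} with $T=0$ gives $V(w)\geq\tilde n/4$. Since $v_E(f)\leq5r$, the level of $f$ is non-negative, and the single triangle $P_0P_2P_4$ gives $V(w)\geq0$.
\end{proof}

\section{\bf Some properties of a degenerating fiber}

\subsection{Constraints on the slopes}
Subscripts on $W,U,\beta,D,\nu$ refer to points or directions $d_0,d_1,d_2$.

\begin{lem}\label{two}
Let $g$ be a monic form over $\bC$ with $W_1,W_2>2$ at two points. If $g$ is reduced, its discriminant has degree $40$ and vanishes at each point to order at least $D$. If $g$ is not reduced, then $3\leq W_i<4$ and $U_i\leq2$. In both cases $W_1+W_2\leq\frac{20}3$.
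\end{lem}
\begin{proof}
The order of the discriminant is at least $8s_5+6s_4+6s_3=D$, which settles the reduced case. Otherwise, after translating $y$, either $g=y^2g_3$, or $g=(y^2-q_4(x))^2(y-q_2(x))$ with $q_4$ not a square.

In the first case let $o$ be the order of the sextic $g_3(x,0)$ at a point with $W>2$. If the root $0$ is in the core, then $W=o$. If not, the core consists of the roots of $g_3$, the type is $(s,s,s_3)$ with $s<s_3$ an integer, and $o=3s$. The orders at which the three roots of $g_3$ first separate have sum at most $2$ over $\bP^1$. So $s=1$, and this happens at no more than one point. Hence $o=3$ at both points. If $s_3=2$ at $x=0$, then $g_3=\prod(y-q-\lambda_ix^2)$ with $\ord_0q=1$ and the $\lambda_i$ not all equal, so $g_3(x,0)$ has no second triple zero. Thus $s_3\leq\frac53$.

In the second case let $o$ and $o'$ be the orders of the quartics $q_4$ and $q_2^2-q_4$. Then
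\begin{equation}\label{oo}
W=\max(o,o')+\tfrac12\min(o,o'),
\end{equation}
and the minimum is even unless $o=o'$. So $(o,o')$ is $(3,0)$ at one point, and $(0,3)$ or $(0,4)$ at the other. For $(0,4)$ we would have $q_4=(q_2-l^2)(q_2+l^2)$ with $l$ linear. Then $q_2$ would vanish at the triple zero of $q_4$, contradicting $o'=0$ there. Hence $W_1=W_2=3$.
\end{proof}

\begin{prop}\label{slopes}
The directions at any point $e$ satisfy the following.
\begin{enumerate}
\item We have $s_5,U,W\geq0$, $\sum s_5\leq2$ and $\sum U\leq4$. If $n(e)>0$, then $\sum W\leq6$.
\item Let $h>2$ satisfy $h(1-W_0/2)\leq2+U_0$ for a direction $d_0$. Put $S=hW/2+U$. Then all other directions have $S\leq2h+6$, and at most one of them has $S>h+3$. If $n(e)>0$, then $\sum_{d\neq d_0}S\leq2h+6$.
\item If $W_0\geq2$, then no other direction has $W>4$, and at most one other has $W>2$. If $W_0\geq4$, then no other direction has $W>2$.
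\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{mins}, $r_5$ and $\tau$ are minima of functions $\frac1kv_e(p)$, with $p\in K[x]$ of degree at most $2k$ and $4k$ respectively. This gives the claims on $s_5$ and $U$. If $n(e)>0$, some symmetric function of the products in \eqref{sig} computes $\sigma(e)$. Its reduction is a non-zero rational function on $\bP^1$, whose orders bound the slopes of $\sigma$ from above. Thus $\sum W\leq6$.

Suppose that $n(e)=0$. Let $\Gamma$ be the curve $f_e=0$ on the surface $\mathbb F_2$, let $\Sigma$ be the negative section, and let $F_0$ be the fiber over $d_0$. Put $\varepsilon=1/(h+3)$, take $\eta$ slightly less than $5\varepsilon$, and set
$$\Theta=\tfrac{1-\varepsilon}2\Gamma+\eta(F_0+\tfrac12\Sigma)+\tfrac12\Sigma.$$
All coefficients of $\Theta$ are less than $1$, and $F_0+\Sigma-K_{\mathbb F_2}-\Theta$ is nef and big. As $h^0(F_0+\Sigma)=2$, Nadel vanishing shows that the multiplier ideal of $\Theta$ has colength at most $2$.

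Over a point $x=0$, test $x^i$ against the valuation with $v(x)=1$ given by the disc of the core. We find that $x^i$ is not in the ideal if
$$i+1\leq\tfrac{1-\varepsilon}2(U+3s_3)-s_3=\varepsilon S.$$
Over $d_0$ the right side is increased by $\eta$. Hence
\begin{equation}\label{nadel}
\lfloor\varepsilon S_0+\eta\rfloor+\sum_{d\neq d_0}\lfloor\varepsilon S\rfloor\leq2
\end{equation}
for every $d_0$ and every $h>2$. For large $h$ this gives $W\leq6$. If $h(1-W_0/2)<2+U_0$, the first term is positive, which proves (2) at $e$. The case of equality follows by decreasing $h$ slightly.

Now suppose that $W<0$ in some direction at some point. At the next vertex the backward direction has $W>6$. So $n>0$ there, and some forward direction again has $W<0$. Continuing, we reach a point of $\bP^1(K)$ where $f$ has $W<0$, which is absurd. This proves (1). Assertions (2) and (3) for $n(e)>0$ follow from it.

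For $n(e)=0$, assertion (3) follows from (2) with $h$ large, except when $W_0=4$ and $W_1>2$. In that case $f_e$ is reduced by Lemma \ref{two}. If $U_0>1$, the first term of \eqref{nadel} is at least $2$, a contradiction for large $h$. If $U_0\leq1$, then $s_3\geq3$, so a section $y=q(x)$ with $\deg q\leq2$ approximates the core to order $3$. Replace $F_0+\frac12\Sigma$ in $\Theta$ by half of this section. The first term becomes at least $\lfloor\varepsilon S_0+\frac32\eta\rfloor\geq2$, again a contradiction.
\end{proof}

\begin{cor}\label{path}
Along a path without backtracking, $s_5$ and $U$ do not increase, and $W$ does not increase at points with $n>0$. Each of the conditions $W\leq4$, $W\leq2$ and $W<2$ persists. Once $W\leq4$, at most one continuation has $W>2$. Once $W<2$, the value $h$ does not increase.
\end{cor}
\begin{proof}
Apply Proposition \ref{slopes}, noting that the backward direction has $(2-s_5,4-U,6-W)$. For the last claim take $d_0$ to be the forward direction and $h=h(d_0)$. Then $S\leq2h+6$ for the backward direction says that $h(d_0)(1-W/2)\leq2+U$. There is nothing to prove if $h(d_0)=2$.
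\end{proof}

\subsection{The volume lost at a singular point}
Call a downward direction $d$ at $e$ {\it tame} if $W>2$, and either $U\leq2$, or $n(e)=0$ and $s_4=s_3$. By \S\ref{roots}(c), it is tame whenever $n(e)=0$ and $2<W<4$. The valuations {\it beyond} $d$ are those over points in the direction $d$.

\begin{prop}\label{cost}
Let $d$ be tame, let $T\geq0$ and $\lambda>0$ be rational, and let $w$ be defined at $E_e$. Put $\delta(E)=\varphi(e)-\wt(E)$. Assume that all $E$ beyond $d$ in the domain of $w$ satisfy
$$w(E_e)-w(E)\leq\min\{\delta(E),\ \lambda\delta(E)_+,\ T\}.$$
Then deleting these valuations from the domain increases $V(w)$ by at most $\lambda^2\nu(d)T$.
\end{prop}

We call this increase the {\it cost} of deleting $d$. Unless stated otherwise, $\lambda=1$.

\begin{proof}
Take $e=e_0$ and $d=\{v(x)>0\}$. After a base change we may assume that all exponents of $t$ below are integers.

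{\it A local model.} Let $\sum t^ic_i(x)$, with $c_i\in\bC(x)$, be the mean of the core at $e$. For $i\leq r_3$, let $f_i$ be the reduction of $f(x,\sum_{k<i}t^kc_k+t^iy)$ after removing a power of $t$. For $i<r_3$ it has $c_i$ as a root of multiplicity at least $3$.

If $i\leq r_4$, then $\deg_yf_i\geq4$ and, inductively, $f_i\in R_{10}$. This forces $c_i$ to be a polynomial of degree at most $2$. If $i>r_4$, then $f_i=p(x)(y-c_i)^3$ with $\ord_0p=U\leq2$, so $c_i$ is regular at $0$.

The substitution for $i=r_3$ therefore defines a divisor $\Gamma$ of relative degree $5$ in a $\bP^1$-bundle $Y$ over a neighborhood of $x=t=0$. Let $Y_0=\{t=0\}$. The leading coefficient of $f_{r_3}$ vanishes at $0$ to order at most $2$. As $s_3>0$, three of its Puiseux roots have the same polar part, which has integral order, so they have no pole. Hence $f_{r_3}=x^af'$ with $a\leq2$, where the binary quintic $f'(0,y)$ has a finite root $q$ of multiplicity at least $3$. Its other roots have multiplicity at most $2$. By inversion of adjunction, $(Y,Y_0+\frac12\Gamma)$ is lc away from $q$.

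In the new coordinate $y$, the log discrepancy of $E$ is $-\delta(E)+\frac12\min(0,v_E(y))$. Let $g\in R_m$ satisfy the inequality $v_E(g)+mw(E)\geq0$ at $E_e$. Then $g'=t^{mw(E_e)}g$ is regular at $q$. Since $\deg_yg\leq m/2$, the inequality holds for every $E$ beyond $d$ that is not centered at $q$. It also holds for those centered at $q$ if $g'$ lies in the ideal
$$\mathfrak b_m=\{g':v_E(g')\geq m\min(T,\lambda\delta(E))\text{ for all }E\text{ centered at }q\}.$$
So it suffices to bound the colength of $\mathfrak b_m$ by $\lambda^2\nu Tm^3/12+o(m^3)$.

{\it The colength.} Let $\psi:Y'\to Y$ be the lc modification, and write its log canonical divisor as $\psi^*(K_Y+Y_0+\frac12\Gamma)-Z$. Then $-Z$ is $\psi$-ample, and the elements of $\mathfrak a_k=\psi_*\mathcal O(-kZ)$ satisfy $v_E\geq k\delta(E)$. Let $Y_0'$ be the normalized strict transform of $Y_0$. Each exceptional curve on it lies in an exceptional divisor of $\psi$, so has coefficient $1$ in the different. Thus $Y_0'$ is the lc modification of $(Y_0,\frac12\Gamma|_{Y_0})$.

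This modification is the blow-up with weights $(1,s_3)$ along the center of the core. Indeed, the log discrepancy of that blow-up is $-\beta<0$. On its exceptional orbifold curve, the different has coefficient at most $1$ at finite points. At infinity the coefficient is $2-k/2+\beta/s_3$, where $k$ is the size of the core. This is at most $1$ by tameness: $U\leq2$ means $2\beta\leq s_3$, while in the other case $k\geq4$ and $\beta\leq s_3$.

It follows that $\mathfrak a_k\mathcal O_{Y_0}$ has multiplicity $k^2\beta^2/s_3$ for divisible $k$. Choose $g_1,g_2\in\mathfrak a_{\lambda k}$ generating a reduction of $\mathfrak a_{\lambda k}\mathcal O_{Y_0}$. Then $(t^{kT},g_1,g_2)\subseteq\mathfrak b_k$ has multiplicity $k^3\lambda^2\nu T/2$, and its powers give the required bound.
\end{proof}

\subsection{An invariant at infinity}
By Proposition \ref{slopes}(3) and Corollary \ref{path}, the downward directions with $W>4$ form a single ray coming from $\infty$. We call it the {\it trunk}. It ends at a Galois invariant point $j$, because $f$ has $W<2$ at all finite points.

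At most two downward directions at $j$ have $W>2$, and we call them {\it clusters}. Beyond a cluster, the downward directions with $W>2$ form a finite path, the {\it path of the cluster}. Off the trunk and these paths, $\varphi$ does not decrease downwards. The function $\varphi+\rho$ has its minimum at $j$.

By Corollary \ref{path}, the upward direction at any point of the trunk has $h\geq h_\infty$. So Proposition \ref{slopes}(2) applies there with $h=h_\infty$, provided $h_\infty>2$.

\begin{lem}\label{clusters}
If $\varphi(j)+\rho(j)>M_1$, then there are two clusters.
\end{lem}
\begin{proof}
Otherwise the end of the only path, or $j$ itself if there is none, is Galois invariant. By averaging and approximation it contains some $a\in\bC(B)$. Then $\varphi+v(x-a)\geq\varphi(j)+\rho(j)>M_1$ everywhere, which contradicts the definition of $M_1$.
\end{proof}

Put $(A,C)=(\frac{3h_\infty+4}{15},\frac15)$, except that $(A,C)=(\frac73,\frac14)$ for generic type $\mathsf E_8'$. Define
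$$I(e)=A(\varphi+\rho)+\tfrac23\rho+Cn.$$

\begin{prop}\label{I}
The function $I$ does not decrease down the trunk, and equals a constant $I_v$ near $\infty$. Moreover $\sum_vI_v\geq0$.
\end{prop}
\begin{proof}
Write $h=h_\infty$ and $I'=\frac15\big((2h+6)\rho-\frac h2\sigma-\tau\big)$. Then $I=I'$, except that $I=\frac56I'+\frac16(2\rho-\frac12\tau)$ for type $\mathsf E_8'$. In terms of the upward direction, the downward slope of $I'$ is $\frac15(2+U-h(1-W/2))$. This is non-negative, and zero near $\infty$. For type $\mathsf E_8'$ the same is true of $2\rho-\frac12\tau$.

Near $\infty$, $v_e(y_{ik})$ is a multiple of $\rho$ plus the valuation of the leading Puiseux coefficient of $y_{ik}$. That coefficient is algebraic over $\bC(B)$. By the product formula, it is enough to bound $\tau$ and $\frac h2\sigma+\tau$ from above near $\infty$ by fixed rational combinations of the $v_e(y_{ik})$ having the same slope.

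For $\tau$ use \eqref{mins}. For $\sigma$ use \eqref{sig} if the generic type has $s_5<s_3$. If the type is $(0,0,0)$, then $h=2$ and \eqref{mins} applies to $\sigma+\tau$. In the remaining cases, the leading coefficients of the $y_i$ are the roots of one of
$$y^5+p,\qquad y(y^4+p),\qquad y^2(y^3+p),\qquad y(y^2-p^2)(y^2-q^2),$$
with $p,q\neq0$. For the first three, the constant term of $\sigma$ is a fixed multiple of $v(p)$. For the last it is $v(pq)+\min(v(p),v(q))\leq v(p^2q)$.
\end{proof}

Suppose that the generic type is $\mathsf D$, $\mathsf E_7$ or $\mathsf E_8$. Then $f$ involves only monomials $x^iy^k$ with $2i+3k\leq15$, and $x^6y$ occurs exactly for type $\mathsf D$. These vanishing conditions pass to $f_e$. The next result is proved in Appendix \ref{app}.

\begin{prop}\label{fifteen}
Let the generic type be $\mathsf D$, $\mathsf E_7$ or $\mathsf E_8$, and let $e$ be a point of the trunk with $n(e)=0$.
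\begin{enumerate}
\item If $f_e$ has $W>2$ at two finite points, then it has type $\mathsf D$ at $\infty$, and $\nu_1+\nu_2\leq\frac1{12}$.
\item If $f_e$ has $W>6-W(\infty)$ at a finite point, then it has type $\mathsf D$ at $\infty$ and type $(0,2,\frac83)$ at that point. Moreover, $f_e(\zeta x,\zeta'y)=\zeta'^5f_e(x,y)$ implies $\zeta=\pm1$.
\end{enumerate}
In both cases the generic type is therefore $\mathsf D$.
\end{prop}

\section{\bf Proof of theorems}

\subsection{Case $h_\infty>12$}

\begin{thm}\label{E78}
If the generic type is $\mathsf E_7$ or $\mathsf E_8$, then $a_0\leq11a_1$.
\end{thm}
\begin{proof}
By Corollary \ref{path} and Proposition \ref{fifteen}(2), $W$ does not increase down the trunk. So it is at most $\frac{13}3$ for $\mathsf E_7$, and at most $\frac{21}5$ for $\mathsf E_8$. There cannot be two clusters. For $n(j)=0$ this is Proposition \ref{fifteen}(1). For $n(j)>0$, the trunk would arrive at $j$ with $W\geq W_1+W_2\geq\frac{14}3$. Hence $\varphi(j)+\rho(j)\leq M_1$.

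Put $N=7$ for $\mathsf E_7$ and $N=11$ for $\mathsf E_8$. Then $N(\varphi+\rho)-\varphi$ does not decrease down the trunk. Let $p$ and $q$ be the coefficients of $x^7$ and $x^3y^3$ in $f$. Near $\infty$ the function equals $J_v=-v(pq^2)$ for $\mathsf E_7$, and $J_v=-v(p^3)$ for $\mathsf E_8$. Both $pq^2$ and $p^3$ lie in $\bC(B)$, so the $J_v$ are integers with sum zero. Since $\varphi(j)>M_0-1$, we get $J_v\leq NM_1-M_0$. Summing over $v$ gives $a_0\leq Na_1$.
\end{proof}

\subsection{Case $h_\infty\leq12$}
Put $\kappa=\frac{31}{32}$.

\begin{thm}\label{local}
If $h_\infty\leq12$, then for every $v\in B$,
\begin{equation}\label{loc}
V_v\geq\tfrac43(M_0+M_1)+\kappa\big(I_v-AM_1-\tfrac23(M_1-M_0)\big).
\end{equation}
\end{thm}

\begin{proof}
{\bf Step 0.} Constants.

The inequality is invariant under \eqref{scale}. Write $h=h_\infty$ and $\alpha=\min(\frac{95}{48},\frac83-\kappa A)$. We use the following values.
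$$\begin{array}{c|cccccccccc}
h\text{ or type}&\leq\frac{12}5&\leq4&5&\frac{16}3&6&7&8&\mathsf E_6&\mathsf E_8'&\mathsf D\\[2pt]\hline
\alpha&>1.94&\geq\frac{49}{30}&\frac{691}{480}&\frac{11}8&\frac{299}{240}&\frac{101}{96}&\frac{103}{120}&\frac{133}{480}&\frac{13}{32}&\frac1{12}
\end{array}$$
Also $\kappa C=\frac{31}{160}$, except that $\kappa C=\frac{31}{128}$ for type $\mathsf E_8'$.

\medskip\noindent{\bf Step 1.} The case $\varphi(j)+\rho(j)\leq M_1$.

Choose coordinates over $\bC(B)$ such that $M_0=M_1=0$ and $x\Omega$ is regular. We may assume $0\in j$. Indeed, if $0\notin j$, replacing $x$ by $x-a$ with $a\in j\cap\bC(B)$ does not lower the minimum of $\varphi+v(x)$.

Let $\mu_0,\mu_1\in[0,1)$ be the minima of $\widetilde w$ and of $\widetilde w+v_E(x)$. They are attained on components of the fiber of $X$. Let $E$ attain $\mu_1$. Then $v_E(x)\leq\gamma:=\mu_1-\mu_0$, and $\wt(E)+v_E(x)\leq0$ by \eqref{ceil}. So for $\rho=\min(v_E(x),\rho(j))$, the point $e_\rho$ is on the trunk and has $\varphi+\rho\leq0$. Now
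$$I=(A-\tfrac43C)(\varphi+\rho)+\big((\tfrac23+\tfrac83C)\rho-C\tau\big),$$
and the last bracket does not decrease downwards because $U\leq4$. Evaluate it at $e_\gamma$. With $\tilde n$ as in Corollary \ref{basic}, we obtain
$$I_v\leq(\tfrac23+\tfrac43C)\gamma+\tfrac43C\mu_0+C\tilde n\leq\mu_1+\tfrac14\tilde n_+\leq V_v.$$
Since $V_v\geq0$, this proves \eqref{loc}.

From now on $\varphi(j)+\rho(j)>M_1$. By Lemma \ref{clusters} there are two clusters $d_1,d_2$. Put $n=n(j)$.

\medskip\noindent{\bf Step 2.} The case $M_1-M_0\geq\rho(j)$.

Normalize over $K$ so that $M_0=0$ and $j=e_0$. Then $u:=\varphi(j)>M_1\geq0$ and $I_v\leq Au+Cn$. Comparing with the extreme values $M_1=0$ and $M_1=u$, we see that it suffices to prove
\begin{equation}\label{goal}
V_v\geq(\tfrac83-\alpha)u+\kappa Cn.
\end{equation}
We use $w=\wt_+\leq\widetilde w$. After both clusters are deleted, Corollary \ref{basic} gives the lower bound $\frac83u+\frac14n$. So by Proposition \ref{cost} with $T=u$, it is enough that both clusters be tame and $\nu_1+\nu_2\leq\alpha$.

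\smallskip\noindent{\bf Sub-step 2.1.} Suppose that $n=0$.

Both clusters have $W<4$, so they are tame. Type $\mathsf D$ is covered by Proposition \ref{fifteen}(1).

Suppose that $f_j$ is not reduced. Then $W_i\geq3$, so $h\leq6$ by Proposition \ref{slopes}(2). Lemma \ref{two} gives $\nu_1+\nu_2\leq\beta_1+\beta_2\leq\frac43$, which suffices for $h<6$. If $h=6$, one cluster has $(W,U)=(3,0)$, and $\nu_1+\nu_2\leq\frac16+\frac56$.

Suppose that $f_j$ is reduced. Its discriminant vanishes at $\infty$ at least to the order of that of $f$. So, with $D_\infty$ the value for the generic type,
\begin{equation}\label{disc}
\sum_{d\text{ downward}}D(d)\leq40-D_\infty.
\end{equation}
By \eqref{nuD}, $\nu_1+\nu_2$ is at most $\frac43+\frac17$ for $h\leq4$, and at most $\frac56$ for $5\leq h\leq8$. For $\mathsf E_6$ and $\mathsf E_8'$ we have $D_1+D_2\leq31$, so $\nu_1+\nu_2\leq\frac1{10}+\frac16$ by \S\ref{roots}(b). Each of these bounds is at most $\alpha$.

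\smallskip\noindent{\bf Sub-step 2.2.} Suppose that $n>0$ and $h\geq11$.

For $n>0$ and any $h$, Proposition \ref{slopes} and \eqref{den} give
\begin{equation}\label{mass}
\beta_i\geq\tfrac16,\qquad b:=\beta_1+\beta_2\leq1,\qquad hb+U_1+U_2\leq6.
\end{equation}

Consider first $\mathsf E_6$ and $\mathsf E_8'$. Then $b\in\{\frac13,\frac5{12},\frac12\}$. If $b=\frac13$, then $W_i=\frac73$ and $U_1+U_2\leq\frac73$. By \eqref{mono}, $s_3$ has denominator $3$, so $U_i\leq2$ and $\nu_1+\nu_2\leq\frac16+\frac1{21}$. Otherwise $U_i\leq\frac{17}{12}$ and $\beta_i\leq\frac13$, so $\nu_i\leq\frac8{15}\beta_i$ and $\nu_1+\nu_2\leq\frac4{15}$. Both bounds are less than $\alpha$.

Now consider type $\mathsf D$. The trunk starts with $W=\frac92$ and ends with $W\geq\frac{14}3$. So it has a lowest point $e'$ with $n(e')=0$, and Proposition \ref{fifteen}(2) applies there. By Corollary \ref{path}, below $e'$ the trunk has $W=\frac{14}3$, $U\leq2$ and $s_5=0$. Both cluster paths then have $W=\frac73$ and $s_5=0$ throughout, and $U$ is an integer on them by \eqref{mono}. If $U_1,U_2\leq1$, then $\nu_1+\nu_2\leq\frac1{12}$ and we are done.

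Otherwise, say, $(U_1,U_2)=(0,2)$. Follow the path of $d_2$ to the first point $e''$ where $\varphi=0$, or the path ends, or it continues with $U\leq1$. Put $T=u-\varphi(e'')$. On this segment $r_3-r_4$ starts at a value at most $\frac32n$ and has slope $-\frac53$. Hence $T\leq\frac3{20}n$. Delete the continuation at $e''$ if there is one and $\varphi(e'')>0$, then the rest of $d_2$, then $d_1$. The total cost is at most
$$\tfrac1{24}(u-T)+\tfrac16T+\tfrac1{24}u\leq\tfrac1{12}u+\tfrac1{40}n.$$
Since $\frac14-\frac1{40}>\kappa C$, we get \eqref{goal}.

\smallskip\noindent{\bf Sub-step 2.3.} Suppose that $n>0$ and $h\leq8$.

If $U_1,U_2\leq2$, then $\nu_1+\nu_2\leq b\leq\min(1,6/h)\leq\alpha$. So let $U_2>2$. Then $b<4/h$ and $U_1<2$, and deleting $d_1$ costs at most $\beta_1u$. Put $\epsilon=\frac7{18}$ if $\beta_2\leq\frac13$, and $\epsilon=\frac{11}{18}$ if $\beta_2\geq\frac12$. By \eqref{den} there is no other case.

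Follow the path of $d_2$ to the first point $e''$ where $\varphi=0$, or $n=0$, or the path ends. Put $T=u-\varphi(e'')$. On this segment $\beta\leq\beta_2$.

If $\varphi(e'')>0$ and the path continues, then $n(e'')=0$ and the upward direction at $e''$ has $W\geq4-2\beta_2>2$. So the continuation is tame. By Lemma \ref{two}, either it has $D/12-1\leq\beta_2+\frac13$, or it has $U\leq2$ and $\beta\leq\beta_2+\frac13$. By \S\ref{roots}(c), deleting it costs at most $(\beta_2+\epsilon)(u-T)$.

Choose the origin in $e''$. Lemma \ref{soft} applies to the remaining valuations, with $\beta=\beta_2$. If $\beta_2\leq\frac13$, then \eqref{T1} gives the lower bound
\begin{equation}\label{wild}
\tfrac83u+\tfrac{31}{160}n-(\beta_2+\epsilon)T.
\end{equation}
If $\beta_2\geq\frac12$, average \eqref{T1} and \eqref{T2}, giving the first the weight $9/(20\beta_2)$. The coefficient of $n$ is then $\frac{31}{160}$. The coefficient of $-T$ is
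$$\beta_2+\tfrac{209}{120}-\big(\tfrac23\beta_2+\tfrac{29}{60\beta_2}\big)\leq\beta_2+\tfrac{209}{120}-2\sqrt{\tfrac{29}{90}}<\beta_2+\tfrac{11}{18}.$$
So \eqref{wild} is a lower bound in both cases.

It remains to check that $b+\epsilon\leq\alpha$. For $h<6$ we have $\min(1,4/h)+\frac{11}{18}\leq\alpha$. For $h\geq6$ we have $\beta_2<\frac12$, so $\epsilon=\frac7{18}$. Then $b<4/h$ suffices for $h=6,7$. For $h=8$, \eqref{den} gives $b\leq\frac5{12}$, which suffices.

\medskip\noindent{\bf Step 3.} The case $M_1-M_0<\rho(j)$.

Choose $x$ over $\bC(B)$ with $0\in j$. Then $\varphi+v(x)>M_0-1+\rho(j)$ everywhere, so $M_1\geq M_0+\lfloor\rho(j)\rfloor$. Thus $\rho(j)\notin\bZ$. The Galois group rotates the downward directions at $j$, with order equal to the denominator of $\rho(j)$, and it preserves the pair of clusters. So the denominator is $2$, and the clusters are conjugate. We may therefore normalize over $\bC(B)$ so that $M_0=M_1=0$ and $j=e_{1/2}$. We must show $V_v\geq\kappa I_v$.

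Put $u=\varphi(j)+\frac12>0$ and $u_0=\varphi(e_0)>u$. If $0<v_E(x)<1$, then $N_E\geq2$. So $\widetilde w\geq(\wt+\frac12)_+$ beyond the clusters. On the remaining valuations, put $w=\wt+\frac12$ if $0<v_E(x)<1$, and $w=\widetilde w$ otherwise.

The clusters have the same type, so $U_1\leq2$ and they are tame. Thus $V_v\geq V(w)-2\nu_1u$. Put $\Delta=\alpha-2\nu_1$. Evaluating $I$ at $j$ or at $e_0$, we see that either of the following inequalities suffices:
\begin{align}
V(w)&\geq(\tfrac83-\Delta)u+\tfrac13+\kappa Cn,\label{g1}\\
V(w)&\geq\tfrac83u_0-\alpha(u_0-u)-\Delta u+\kappa Cn(e_0).\label{g2}
\end{align}

\smallskip\noindent{\bf Sub-step 3.1.} Numerical preparation.

Let $d_0$ be the direction at $j$ towards $0$. It has $W_0<2$; put $h_0=h(d_0)$. Let $k$ be $h$ or $h_0$, and suppose $k>2$. Proposition \ref{slopes}(2) gives $k\beta_1+U_1\leq3$. So $\beta_1\leq3/k$ and
$$\nu_1\leq\frac{2\beta_1^2}{\max(2\beta_1,(k+2)\beta_1-1)}.$$
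The right side is convex in $\beta_1$ on $[1/k,3/k]$. Hence
$$2\nu_1\leq\max\Big(\frac2k,\frac{18}{k(k+3)}\Big).$$
For $k\geq11$, using $\beta_1\geq\frac18$, we get $2\nu_1\leq\frac9{77}$. In all cases $2\nu_1\leq2\beta_1\leq\frac43$, which we use for $h\leq\frac{12}5$; the next value of $h$ is $\frac83$. For type $\mathsf D$, Sub-steps 2.1 and 2.2 show $2\nu_1\leq\frac1{12}$. Altogether,
\begin{equation}\label{Delta}
\Delta\geq\tfrac35\ \ (h\leq8),\qquad\Delta\geq\tfrac4{25}\ \ (\mathsf E_6),\qquad\Delta\geq\tfrac14\ \ (\mathsf E_8'),\qquad\Delta\geq0\ \ (\mathsf D).
\end{equation}

We claim that $h_0\leq6$ if $h\geq7$, and $h_0\leq4$ if $h\geq11$. These conclusions mean $3W_0+U_0\leq4$ and $2W_0+U_0\leq2$ respectively. If $n=0$, then $f_j$ is reduced and \eqref{disc} gives $D_0\leq4$, which is enough. If $n>0$, then $hW_0/2+U_0\leq6-h/3$ by Proposition \ref{slopes}(2). This gives the first claim, and also the second when $W_0\geq\frac13$. Otherwise $W_0=0$, and $U_0\leq\frac73$ lies in $\frac12\bZ$ by \eqref{mono}, so $U_0\leq2$.

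\smallskip\noindent{\bf Sub-step 3.2.} Suppose that $\lceil u_0\rceil\geq u+\frac12$.

Put $T=(u-\lceil\varphi(e_1)\rceil)_+$, so that $T\leq\min(u,\frac12)$. By \eqref{ceil}, Corollary \ref{basic} applies with $\mu_0=u-T$ and $\mu_1=u+\frac12$. Here
$$\tilde n=n-\tfrac23+\tfrac83T-Z,\qquad Z=\tau(e_{1/2+T})-\tau(j).$$
Since $\frac14\tilde n_+\geq\kappa C\tilde n$, inequality \eqref{g1} follows once
$$F(T,Z):=\tfrac13(1-2\kappa C)(1-4T)+\Delta T-\kappa CZ\geq0.$$
This is clear for $T=0$, so let $T>0$. Between $j$ and $e_1$ we have $W/2\leq1-(2+U)/h_0$ by Corollary \ref{path}. Also $T\leq u-\varphi(e_1)=\int_{1/2}^1\frac W2\,d\rho$. Therefore
$$0\leq Z\leq\min(4,h_0-2)\,T,\qquad T\leq\frac12-\frac{1+Z}{h_0}.$$
These conditions define a triangle, which grows with $h_0$. We check $F\geq0$ at its two non-zero vertices.
\begin{itemize}
\item Let $h_0\leq4$. Then $F(\frac14,0)=\frac\Delta4$ and $F(\frac16,\frac13)=\frac{1-5\kappa C}9+\frac\Delta6$. Both are non-negative by \eqref{Delta}.
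\item Let $4<h_0\leq6$, so that $h\leq8$ and $\Delta\geq\frac35$. Then $F(\frac13,0)>0$ and $F(\frac15,\frac45)\geq\frac7{1200}$.
\item Let $h_0>6$, so that $h\leq6$ and $\Delta\geq\frac{299}{240}-\frac2{h_0}$. Then $F(T,0)=\frac{49}{240}+(\Delta-\frac{49}{60})T>0$. At the other vertex $Z=4T$ and $T=\frac{h_0-2}{2h_0+8}$, so $F/T=\frac{49}{20(h_0-2)}-\frac{71}{60}+\Delta>0$.
\end{itemize}

\smallskip\noindent{\bf Sub-step 3.3.} Suppose that $\lceil u_0\rceil<u+\frac12$.

Then $u>\frac12$, and $w\geq\lceil u-\frac12\rceil\geq u_0$ wherever $v_E(x)\geq1$.

Let $h\leq8$. Apply Corollary \ref{basic} with $\mu_0=u$ and $\mu_1=\lceil u_0\rceil$. Then $0<\gamma<\frac12$, $u\geq1-\gamma$ and $\tilde n\geq n-\frac43(1-\gamma)$. Inequality \eqref{g1} follows from
$$\tfrac43\gamma+(\Delta-\tfrac43\kappa C)(1-\gamma)\geq\tfrac35-\tfrac{31}{120}>\tfrac13.$$

For the other types put $T=u_0-u$. For $\mathsf E_6$ and $\mathsf E_8'$, the trunk has $W\leq4+12/h$, hence $W\leq5$ by \eqref{mono}. So $T\leq\frac14$, and Lemma \ref{soft} applies with $u_0$ in place of $u$, with $\beta=\frac12$ and $\theta=0$. For $\mathsf E_8'$ use \eqref{T2}. For $\mathsf E_6$ average \eqref{T1} and \eqref{T2} with weights $\frac9{10}$ and $\frac1{10}$. We get
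$$V(w)\geq\tfrac83u_0+\kappa Cn(e_0)-c'T,$$
with $c'=\frac56$ and $c'=\frac8{15}$ respectively. In both cases $\frac14(c'-\alpha)\leq\frac12\Delta$, which gives \eqref{g2}.

Finally consider type $\mathsf D$. Let $e'$ be the lowest point of the trunk with $n(e')=0$. By Proposition \ref{fifteen}, its upward direction has type $\mathsf D$. Going up from $e'$, neither $h$ nor $U$ increases, and both end at their initial values. So this whole ray has type $\mathsf D$ and $n=0$. Let $d$ be the direction from $e_0$ to $j$.
\begin{itemize}
\item If $e'=j$, then $d$ has type $(\frac32,\frac32,\frac32)$. So $T=\frac18$ and $\nu(d)=\frac{25}{12}$.
\item If $e'\neq j$, the Galois group gives a symmetry of $f_{e'}$ whose order on $x$ is the denominator of $\rho(e')$. So $\rho(e')\leq0$ by Proposition \ref{fifteen}(2). Then $W=\frac{14}3$ and $U\leq2$ from $e_0$ to $j$, so $T=\frac16$ and $\nu(d)\leq\frac43$.
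\end{itemize}
In both cases $d$ is tame. Lower $w$ to $\wt$ where $v_E(x)\leq0$. For $0<v_E(x)<1$ we have $u_0-w=\delta-\frac12\leq T$, where $\delta=u_0-\wt$. So Proposition \ref{cost} applies with $\lambda=T/(T+\frac12)$, which is $\frac15$ or $\frac14$. In both cases deleting $d$ costs at most $T/12=\alpha T$. Corollary \ref{basic} at $e_0$ now gives \eqref{g2}.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{E78} we have $h_\infty\leq12$, so $A\leq\frac83$. Sum \eqref{loc} over $v$, using Proposition \ref{I} and $a_1\geq0$:
$$\sum_vV_v\geq\frac43(a_0+a_1)+\frac{31}{32}\Big(\frac23a_0-\frac{10}3a_1\Big)=\frac{95a_0-91a_1}{48}.$$
Lemma \ref{global} gives the inequality.

For the examples put $k=u+b$, and let $X\to\bP^1_t$ be a smooth projective model of
\begin{equation}\label{ex}
z^2=y^5+y(x^2-1)^3+p(t),\qquad p(t)=t^{30u}(1+t^{30b}).
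\end{equation}
The generic branch curve is reduced and has no triple root at finite $x$. At $\infty$ it has a $D_6$ point. So the general fiber is a $(1,2)$-surface. A polynomial $y^5+ay+a'$ has a triple root only if $a=a'=0$. Hence $n=0$ everywhere, and
$$\varphi(e)=\rho(e)-\min\big(\tfrac98v_e(x^2-1),\tfrac3{10}v(p)\big).$$
At a finite $v$, the minimum of $\varphi$ is $-v(p)/30$, attained on discs around both $1$ and $-1$. So $M_0=M_1=-u$ at $t=0$, and $M_0=M_1=0$ at the other finite points. At $t=\infty$, both $\varphi$ and $\varphi+v(x)$ are minimal at $e_{-4k}$, and $(M_0,M_1)=(5k,k)$. Thus $(a_0,a_1)=(4u+5b,b)$, and the inequality just proved reads $\vol(X)\geq8k-6-\frac u{12}$.

For the reverse inequality, expand an $m$-canonical form in the basis
$$(x^2-1)^iy^lx^\epsilon z^{\epsilon'}(\Omega\wedge dt)^m,\qquad\epsilon,\epsilon'\in\{0,1\},\quad 2i+2l+\epsilon+5\epsilon'\leq m.$$
The coefficients are polynomials in $t$, since the finite fibers of \eqref{ex} are reduced and irreducible.

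At $t=0$, the two blow-ups at $x=\pm1$ with weights $(8u,6u,15u,1)$ on $(x^2-1,y,z,t)$ give $\Omega\wedge dt$ the order $-u$. At $t=\infty$, the divisor with weights $(-4k,-6k,-15k,-1)$ on $(x,y,z,t)$ gives it the order $5k-2$. The initial forms of the basis are linearly independent on the last divisor, and on the union of the first two. So each coefficient involves only powers $t^N$ with
$$u(m-8i-6l)_+-O(1)\leq N\leq(5k-2)m-8ki-6kl.$$
Put $\xi=2i/m$ and $\eta=2l/m$. The function
$$5k-2-4k\xi-3k\eta-u(1-4\xi-3\eta)_+$$
is concave and non-negative on the standard triangle. The volume is at most three times its mean, which is $8k-6-\frac u{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p_g\geq4$, the right side of \eqref{N} is at most $2p_g-6$. By \cite{Ko} and \cite[Theorems 4.4 and 4.5]{CCJ}, as recalled in the introduction, we may assume that $X$ is smooth and that its canonical pencil is a fibration $\pi:X\to B$ in $(1,2)$-surfaces. Let $g=g(B)$, and let $L\otimes\omega_B\subset\pi_*\omega_X$ be the line subbundle containing all global sections.

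If $a_0\leq0$, then $p_g\leq g$. Since the bundles $\pi_*\omega_{X/B}^m$ are nef, $\vol(X)\geq6(g-1)$, which implies \eqref{N}.

If $a_0>0$, then
$$a_0+g-1=p_g\geq\chi(\pi_*\omega_X)=a_0+a_1+2(g-1),$$
so $0\leq a_1\leq1-g$. Thus either $g=1$ and $(a_0,a_1)=(p_g,0)$, or $g=0$, $a_0=p_g+1\geq12$ and $a_1\leq1$. In both cases Theorem \ref{main2} gives \eqref{N}.

Finally take $b=1$ and $u\geq2$ in \eqref{ex}. Then $\pi_*\omega_X=\mathcal O(4u+3)\oplus\mathcal O(-1)$. So $d_X=1$, $p_g=4u+4$ and $\vol(X)=\frac{95}{12}u+2$, which is equality in \eqref{N}.
\end{proof}

\appendix
\section{\bf Curves of weighted degree $15$}\label{app}

We prove Proposition \ref{fifteen}. Put $g=f_e$, and in this appendix give $x,y$ the weights $2,3$. Then $g$ has weight at most $15$. This is preserved, together with the coefficient of $x^6y$, when we add a linear function of $x$ to $y$. The names $\mathsf D,\mathsf E_7,\mathsf E_8$ now refer to the type of $g$ at $\infty$, and ``degree'' means degree in $y$.

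The curve $g=0$ has one point over $\infty$, with delta invariant $\delta\geq4$. Its branches there have degree $5$ for $\mathsf E_8$, and degrees $3$ and $2$ for $\mathsf E_7$. For $\mathsf D$, one branch has degree $1$ and the others have even degree. We use two consequences of the genus formula:
\begin{itemize}
\item a reduced curve $g=0$ with $c$ components has $\sum\delta\leq15+c$;
\item a component of degree $k$ has $\sum\delta\leq(k-1)^2$.
\end{itemize}

\begin{proof}[Proof of (2)]
Here $g$ is reduced. This is clear for $\mathsf E_7$ and $\mathsf E_8$. For $\mathsf D$, a repeated factor would be irreducible of degree $2$, with $o=o'=1$ at $\infty$, and \eqref{oo} would give $W\leq\frac92$.

By \eqref{mono} and $hW/2+U\leq2h+6$, the only possibilities are the following, with $U$ an integer in each.

{\it $W=5$, type $\mathsf D$.} The point has $\delta\geq15$, so $c\geq4$. But there are at most three branches at infinity.

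{\it $W=\frac{14}3$ and $U\leq2$, type $\mathsf D$ or $\mathsf E_7$.} The point has $\delta\geq13$, so $c\geq2$. Its core is a branch with $\delta=13-3U$, lying on a component of degree at most $4$. So $U=2$, the component has degree $4$, $c=2$, and the type is $\mathsf D$. A point of type $(1,1,\frac83)$ has $\delta\geq14$, which is too large. Hence the point has type $(0,2,\frac83)$.

Put the point at $x=0$, and write its core as $y=c_0+c_1x+c_2x^2+c_3x^{8/3}+\cdots$. Then $c_2\neq0$, since a line meets this component with multiplicity at most $7$. A symmetry with $\zeta\neq1$ fixes this unique point, so $\zeta'=\zeta^2$. The monomials $y^5$ and $x^6y$ give $\zeta'^4=\zeta^6$. Hence $\zeta^2=1$.

{\it $W=\frac92$ and $U\leq1$, type $\mathsf E_7$; or $W=\frac{13}3$ and $U=0$, type $\mathsf E_8$.} In the first case $\delta\geq13$, so there are components of degrees $3$ and $2$. The core contains a branch of multiplicity $2$ with $\delta\geq3$. It must lie on the cubic component, which has $\delta=1$ at infinity. So that component is $y^3+px^4+(\text{lower weight})$, and it has a double point with Milnor number $6$. In the second case $g=y^5+px^7+(\text{lower weight})$ has a triple point with Milnor number $24$. In either case, weighted scaling about the point gives a family with constant Milnor number whose multiplicity jumps. This is impossible.
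\end{proof}

\begin{proof}[Proof of (1)]
One of the two points has $h\beta+U\leq3$. This excludes $\mathsf E_8$, and shows by Lemma \ref{two} that $g$ is reduced. We have $D_1+D_2\leq30$ for $\mathsf D$ and $D_1+D_2\leq29$ for $\mathsf E_7$. So both points occur in the table of \S\ref{roots}(b). Those with $U=0$ are triple points. The others are quadruple points whose tangent cone contains a triple line.

A quadruple point is of type $Z_{11}$ if its tangent cone is not a fourfold line and its quintic term does not vanish on the triple line. Then $(W,U)$ is $(\frac73,1)$ or $(\frac94,\frac32)$, and $\nu=\frac1{24}$.

\smallskip\noindent{\bf Case 1.} Two quadruple points.

Put them at $(0,0)$ and $(1,0)$, and let $P=x(x-1)$. The weight bound gives
$$g=y\,(cP^3+c'P^2y+l(x)Py^2+l'(x)y^3+y^4)$$
with $l,l'$ linear. Here $c\neq0$ because $g$ is reduced, so the type is $\mathsf D$. At both points the cubic in $(P,y)$ is the cube determined by $c$ and $c'$. Thus $g=y(c(P+ay)^3+y^4)$, and both points are of type $Z_{11}$.

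\smallskip\noindent{\bf Case 2.} Two triple points.

For $W=\frac73,\frac52,\frac83$ we have $\delta=6,7,7$. For type $\mathsf D$ it suffices to exclude the pairs $(\frac73,\frac83)$ and $(\frac52,\frac52)$, since $\frac1{42}+\frac1{20}<\frac1{12}$. The first pair forces $c\geq2$. Both branches have degree $3$, so they lie on the same component, and $13>9$ is a contradiction. The second pair forces $c\geq3$. A branch with $\delta=2$ needs a component of degree at least $3$, so there would be two components of degree $1$. But only one branch at infinity has degree $1$.

For type $\mathsf E_7$, one point has $W=\frac73$. Its component has degree at least $4$, so the curve is irreducible. Then it is rational, and both points have $W=\frac73$. Choose a parameter $s$ such that $x$ has poles of orders $3$ and $2$ at $s=\infty$ and $s=0$. Up to non-zero constants,
$$dx=\frac{q(s)^2(s-1)}{s^3}\,ds,\qquad\frac{d^2y}{dx^2}=\frac s{(s-1)^3},$$
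where $q$ is the monic quadratic vanishing at the two cusps. Indeed, $d^2y/dx^2$ is regular at the cusps, has a pole of order at most $3$ at $s=1$, and vanishes to orders $2$ and $1$ at the poles of $x$. The exact form $d(dy/dx)$ is thus proportional to $q^2s^{-2}(s-1)^{-2}ds$. The vanishing of its residues forces $q=s^2-s+1$. But then $dx$ has residue $-5$ at $s=0$, a contradiction.

\smallskip\noindent{\bf Case 3.} A triple point and a quadruple point.

Put the triple point at the origin with tangent $y=0$, and the other point over $x=1$. If the latter were on $y=0$, then $y^2$ would divide $g$. So we may take it to be $(1,1)$.

Put $Q=x^2-y$ and $H=x-y$. The polynomial $g$ has order $6$ at the origin for the weights $(1,2)$, and order $4$ at $(1,1)$. Restricting to $Q=0$ and dividing by $Q$, three times in succession, shows that such polynomials form a space of dimension at most $1+1+1+2$. The five products displayed below are a basis of it. The leading form at the origin is a cube, so up to sign
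$$g=H^3(y^2-x^3)+3\lambda xH^3Q-3\lambda^2H^2Q^2+cHQ^3-\lambda^3(x-1)Q^3$$
with $\lambda\neq0$. The type is $\mathsf D$ if $c\neq0$. The coefficient of $x^7$ along $Q=x^2/\lambda$ is $(c+\lambda-2\lambda^2)/\lambda^3$. If it is non-zero, the triple point has $W=\frac73$.

At $(1,1)$ use the coordinates $H,Q$. We have $y^2-x^3=H^2-x(Q+H)$ and $x(x-1)=Q-H$. At $(H,Q)=(s,1)$, the quartic and quintic terms of $g$ are
\begin{align*}
g_4&=-\big(s^4+(1-3\lambda)s^3+3\lambda^2s^2-(c+\lambda^3)s+\lambda^3\big),\\
g_5&=s^5-(1-s)s^3(s+1-3\lambda)+\lambda^3(1-s)^2.
\end{align*}
Write the triple root of $g_4$ as $\lambda\vartheta$. Comparing coefficients, the other root is $\lambda(1-\vartheta^2)/\vartheta$, and
$$\lambda^{-1}=\vartheta^2(1-\vartheta^2),\qquad c=\lambda^3(3\vartheta-2\vartheta^3-1),\qquad\vartheta^4+\vartheta^3-2\vartheta+1=0.$$
The last polynomial is irreducible modulo $2$, so we may test non-vanishing in $\mathbb F_{16}=\mathbb F_2[\vartheta]$. There $\lambda=\vartheta/(1+\vartheta)$, the two roots of $g_4$ differ by $\lambda/\vartheta$, and
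$$\frac c{\lambda^3}=1+\vartheta,\qquad\frac{c+\lambda-2\lambda^2}{\lambda^3}=\frac{1+\vartheta^3}{\vartheta^2},\qquad\frac{g_5(\lambda\vartheta)}{\lambda^3}=\vartheta.$$
All of these are non-zero. So the type is $\mathsf D$, the quadruple point is of type $Z_{11}$, and $\nu_1+\nu_2=\frac1{42}+\frac1{24}<\frac1{12}$.
\end{proof}

\begin{thebibliography}{DDMM}
\bibitem[BC]{BC} S. Boucksom, H. Chen, {\it Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).
\bibitem[CCJ]{CCJ} J. A. Chen, M. Chen, C. Jiang, {\it The Noether inequality for algebraic 3-folds} (with an appendix by J. Koll\'ar), and {\it Addendum}, Duke Math. J. 169 (2020).
\bibitem[CHJ]{CHJ} M. Chen, Y. Hu, C. Jiang, {\it The Noether inequality for threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.
\bibitem[CJL]{CJL} M. Chen, C. Jiang, B. Li, {\it On minimal varieties growing from quasismooth weighted hypersurfaces}, J. Differential Geom. 127 (2024).
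\bibitem[CHPZ]{CHPZ} S. Coughlan, Y. Hu, R. Pignatelli, T. Zhang, {\it Moduli spaces of threefolds on the Noether line}, arXiv:2409.17847.
\bibitem[CP]{CP} S. Coughlan, R. Pignatelli, {\it Simple fibrations in $(1,2)$-surfaces}, arXiv:2207.06845.
\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, {\it Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).
\bibitem[Fu]{Fu} T. Fujita, {\it On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978).
\bibitem[GPSZ]{GPSZ} P. Gallardo, G. Pearlstein, L. Schaffler, Z. Zhang, {\it Unimodal singularities and boundary divisors in the KSBA moduli of a class of Horikawa surfaces}, arXiv:2209.08877.
\bibitem[Ho]{Ho} E. Horikawa, {\it Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. 37 (1976).
\bibitem[HZ]{HZ} Y. Hu, T. Zhang, {\it Algebraic threefolds of general type with small volume}, Math. Ann. 391 (2025).
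\bibitem[Kk]{Kk} M. Kawakita, {\it Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).
\bibitem[Km]{Km} Y. Kawamata, {\it Kodaira dimension of algebraic fiber spaces over curves}, Invent. Math. 66 (1982).
\bibitem[Ko]{Ko} M. Kobayashi, {\it On Noether's inequality for threefolds}, J. Math. Soc. Japan 44 (1992).
\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.
\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, {\it The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976).
\bibitem[MN]{MN} M. Musta\c t\u a, J. Nicaise, {\it Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).
\bibitem[OX]{OX} Y. Odaka, C. Xu, {\it Log-canonical models of singular pairs and its applications}, Math. Res. Lett. 19 (2012).
\bibitem[To]{To} A. Todorov, {\it A construction of surfaces with $p_g=1$, $q=0$ and $2\leq(K^2)\leq8$}, Invent. Math. 63 (1981).
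\bibitem[Wa]{Wa} J. Wahl, {\it A characteristic number for links of surface singularities}, J. Amer. Math. Soc. 3 (1990).
\end{thebibliography}
\end{document}
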